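\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools}
\usepackage[a4paper,textwidth=16.5cm,textheight=24cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm d}
\newcommand{\cone}{\mathfrak C[\R^d]}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\CT}{\mathcal C_T}
\newcommand{\ACT}{\mathcal{AC}^2_T}
\newcommand{\Mp}{\mathscr M_+}
\newcommand{\Leb}{\mathcal L}
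\DeclareMathOperator{\Div}{div}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1.}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}.\quad}

\begin{document}

\title[A short proof of superposition with reaction]{A short proof of the superposition principle for the continuity equation with reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $\partial_t\mu+\Div(v\mu)=w\mu$ on $[0,T]\times\R^d$, with Borel coefficients $v$ and $w$. Almi and Sodini proved that each of its non-negative solutions of finite quadratic energy is a superposition of characteristic curves in the geometric cone over $\R^d$. We give a short, self-contained proof of their theorem in full generality. We mollify in space and time and add a small stationary density which dominates the time integral of the flux. The regularized velocity is then smooth and \emph{globally bounded}, so that the regularized solution is represented by a change of variables, and neither a comparison principle nor an analysis of exploding trajectories is needed. After a dilation, all the approximating curves lie in one compact set, and the limit is identified by lower semicontinuity.
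\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{s:intro}

This paper gives an elementary proof of the superposition principle of Almi and Sodini~\cite{AS} for the \emph{continuity equation with reaction}
\begin{equation}\label{eq:cer}
\partial_t\mu_t+\Div(v_t\mu_t)=w_t\mu_t\qquad\text{in }\mathcal D'\big((0,T)\times\R^d\big).
\end{equation}
The unknown is a narrowly continuous curve in the set $\Mp(\R^d)$ of finite non-negative Borel measures. Its mass moves with velocity $v$ and grows at rate $w$. The equation is the constraint in the dynamic definition of the Hellinger--Kantorovich distance~\cite{CPSV,KMV,LMS}.

\head{Superposition principles}
For $w\equiv0$, solutions of finite energy are averages of Dirac masses travelling along integral curves of $v$. This is Ambrosio's superposition principle, see~\cite{Amb} and~\cite[Theorem~8.2.1]{AGS}, a close relative of Smirnov's decomposition of normal currents~\cite{Smi}. Maniglia~\cite{Man} allowed for a bounded reaction term. Liero, Mielke and Savar\'e~\cite[Section~8]{LMS} lifted absolutely continuous curves of the Hellinger--Kantorovich space to measures on curves in the geometric cone $\cone$, whose radial variable records the mass of a particle. Bredies, Carioni and Fanzon~\cite{BCF} treated arbitrary square integrable pairs $(v,w)$ on a bounded domain. The result on the whole space is due to Almi and Sodini~\cite{AS}; it has since been applied to transport by branching processes in~\cite{CRT}.

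\head{Our contribution}
We reprove the main result of~\cite{AS}, under the same hypotheses and with the same conclusions. The notation is explained in Section~\ref{s:prelim}.

\begin{theorem}[Superposition principle, {\cite[Theorem~1.1]{AS}}]\label{thm:main}
Suppose that $\mu\in\cC([0,T];\Mp(\R^d))$ solves~\eqref{eq:cer} for Borel fields $v\colon[0,T]\times\R^d\to\R^d$ and $w\colon[0,T]\times\R^d\to\R$ with
\begin{equation}\label{eq:energy}
\int_0^T\int_{\R^d}\big[|v_t|^2+|w_t|^2\big]\diff\mu_t\diff t<\infty.
\end{equation}
Then there is a Borel probability measure $\eta$ on $\cC([0,T];\cone)$ with the following properties:
\begin{enumerate}
\item $\eta$-a.e.\ curve $\gamma=[x_\gamma,r_\gamma]$ belongs to $\mathcal{AC}^2([0,T];\cone)$ and, with $k_\gamma\coloneqq r_\gamma^2$, satisfies
\begin{equation}\label{eq:ode}
x_\gamma'(t)=v_t(x_\gamma(t)),\qquad k_\gamma'(t)=w_t(x_\gamma(t))\,k_\gamma(t)\qquad\text{for a.e.\ }t\in\{r_\gamma>0\};
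\end{equation}
\item for every $t\in[0,T]$ we have $h_t^2(\eta)=\mu_t$, that is,
\[
\int\varphi(x_\gamma(t))\,r_\gamma^2(t)\diff\eta(\gamma)=\int_{\R^d}\varphi\diff\mu_t\qquad\text{for every }\varphi\in\cC_b(\R^d);
\]
\item the mean action of the curves is
\begin{equation}\label{eq:identity}
\int\int_0^T|\gamma'|^2(t)\diff t\diff\eta(\gamma)=\int_0^T\int_{\R^d}\big[|v_t|^2+\tfrac14|w_t|^2\big]\diff\mu_t\diff t.
\end{equation}
\end{enumerate}
\end{theorem}

In~\cite{AS} the solution is mollified in space and a small Gaussian is added. The resulting fields obey only local bounds, so their trajectories may explode, and most of the proof goes into representing these regularized solutions. This takes a comparison principle, a two-time formula for the maximal flow, several measurability lemmas and the choice of a reference time on each trajectory~\cite[Sections~3 and~4]{AS}. Our main observation is that another regularization has a global flow, which makes all of these steps unnecessary. Explosion and creation of mass do occur in the setting of Theorem~\ref{thm:main}, but the topology of the cone lets them appear in the limit, as the following variant of~\cite[Example~1.2]{AS} illustrates.

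\begin{example}\label{ex:intro}
Take $d=T=1$, $v_t(x)=-x^2$ and $w_t(x)=4x$. The measures $\mu_t=t^4\delta_{1/t}$, with $\mu_0=0$, satisfy~\eqref{eq:cer}, and the integral in~\eqref{eq:energy} equals $\int_0^1(1+16t^2)\diff t$. Their mass comes in from infinity along the curve $\gamma_t=[1/t,t^2]$, which starts at the vertex. Nevertheless, $\gamma$ is the uniform limit in the cone, as $\delta\downarrow0$, of the curves $[1/(t+\delta),(t+\delta)^2]$, each of which has bounded position and positive mass on all of $[0,1]$.
\end{example}

\head{Outline of the proof}
We keep the classical scheme of~\cite[Theorem~8.2.1]{AGS}, shared by~\cite{Man,BCF,AS}: regularize, represent, and pass to the limit.

First, we mollify in both space and time, and add $\eps$ times a mollification of the finite measure
\[
\sigma=e^{-|x|^2}\Leb^d+\int_0^T|v_t|\mu_t\diff t.
\]
The first summand makes the density positive, as in~\cite{AS}. The second is the new ingredient. It dominates the mollified flux at all times, up to a constant depending on $\eps$, so that the regularized velocity is bounded. This is akin to Smirnov's device~\cite{Smi} of dividing a mollified vector measure by its mollified total variation.

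Second, a smooth bounded velocity generates a flow of diffeomorphisms, and Liouville's formula represents the regularized solution. No bound on the reaction term is required. We then use the dilation invariance of the cone~\cite{LMS}. Whereas in~\cite{AS} each curve is normalized by its maximal radius, we normalize it by a coercive action. This directly produces probability measures on a compact set of curves which does not depend on $\eps$.

Third, we measure the failure of~\eqref{eq:ode} by a single quadratic functional, which is lower semicontinuous when its coefficients are continuous. Comparing $(v,w)$ with continuous fields, as in~\cite{AGS}, shows that it vanishes almost surely in the limit. This gives both equations in~\eqref{eq:ode} at once.

Besides textbook analysis, we only use the completeness of the cone and the description of its absolutely continuous curves, both taken from~\cite{LMS}. We rely on no result of~\cite{AS} and on no earlier superposition principle.

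\head{Perspectives}
The argument works for every integrability exponent $p\in(1,\infty)$, see Remark~\ref{rem:p}; such an extension was suggested in~\cite[Section~1.1]{BCF}. It does not cover $p=1$. Nor does it yield the comparison principle and the two-time formula of~\cite{AS}, which carry additional information when the fields are locally Lipschitz.

\head{Plan of the paper}
In Section~\ref{s:prelim} we fix the notation and prove a compactness lemma. The three steps above are carried out in Sections~\ref{s:reg}, \ref{s:smooth} and~\ref{s:proof}, respectively.

\section{Preliminaries and notation}\label{s:prelim}

We fix $d\ge1$ and $T\in(0,\infty)$, and put $Q\coloneqq(0,T)\times\R^d$. Functions in $\cC_c(Q;\R^{d+1})$ are extended by zero to $\R\times\R^d$, and $\Leb^d$ is the Lebesgue measure. We write $\cP(Y)$ for the Borel probability measures on a metric space $(Y,\mathsf d)$, with the narrow topology, that is, the one induced by bounded continuous functions. A curve $\gamma\colon[0,T]\to Y$ is in $\mathcal{AC}^2([0,T];Y)$ if $\mathsf d(\gamma_s,\gamma_t)\le\int_s^tg$ for some $g\in L^2(0,T)$ and all $s\le t$. Its metric derivative $|\gamma'|$ is the a.e.\ least admissible $g$.

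\subsection{Curves in the geometric cone}
The cone $\cone$ is obtained from $\R^d\times[0,\infty)$ by collapsing $\R^d\times\{0\}$ to one point, the vertex $\mathfrak o$. It is a complete separable metric space for the distance
\begin{equation}\label{eq:dist}
\mathsf d_{\mathfrak C}\big([x_0,r_0],[x_1,r_1]\big)^2\coloneqq|r_0-r_1|^2+4r_0r_1\sin^2\Big(\frac{|x_0-x_1|\wedge\pi}{2}\Big),
\end{equation}
see~\cite[Section~7.1]{LMS}. Thus $[x_n,r_n]\to[x,r]$ means that $r_n\to r$ and, if $r>0$, that $x_n\to x$. An expression of the form $\varphi(x)r^2$ is given the value $0$ at the vertex. It is continuous on $\cone$ whenever $\varphi\in\cC_b(\R^d)$.

Let $\CT\coloneqq\cC([0,T];\cone)$, with the uniform distance, and $\ACT\coloneqq\mathcal{AC}^2([0,T];\cone)$. For $\gamma=[x_\gamma,r_\gamma]\in\CT$, the set $O_\gamma\coloneqq\{r_\gamma>0\}$ is relatively open in $[0,T]$. For $\eta\in\cP(\CT)$, the Borel measure $h_t^2(\eta)$ on $\R^d$ is defined by
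\[
\int_{\R^d}\varphi\diff h_t^2(\eta)\coloneqq\int_{\CT}\varphi(x_\gamma(t))\,r_\gamma^2(t)\diff\eta(\gamma),\qquad\varphi\ge0\text{ Borel}.
\]

\begin{lemma}[Metric derivative in the cone, {\cite[Lemma~8.1]{LMS}}]\label{le:ac}
The set $\ACT$ consists of those $\gamma\in\CT$ for which $r_\gamma\in\mathcal{AC}^2([0,T];\R)$, $x_\gamma$ is locally absolutely continuous on $O_\gamma$, and $r_\gamma|x_\gamma'|\in L^2(O_\gamma)$. For such curves,
\[
|\gamma'|^2=r_\gamma^2|x_\gamma'|^2+|r_\gamma'|^2\quad\text{a.e.\ in }O_\gamma,\qquad|\gamma'|=0\quad\text{a.e.\ in }[0,T]\setminus O_\gamma.
\]
\end{lemma}

For a Borel field $c\colon[0,T]\times\R^d\to\R^{d+1}$ and $\gamma\in\ACT$ we set
\begin{equation}\label{eq:defect}
\cF_c(\gamma)\coloneqq\int_{O_\gamma}\big|(r_\gamma x_\gamma',\,r_\gamma')-r_\gamma\,c_t(x_\gamma)\big|^2\diff t\in[0,\infty].
\end{equation}
Since $k_\gamma'=2r_\gamma r_\gamma'$, we have
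\begin{equation}\label{eq:equiv}
\gamma\text{ solves~\eqref{eq:ode}}\quad\Longleftrightarrow\quad\cF_b(\gamma)=0,\qquad\text{where }b\coloneqq\big(v,\tfrac12w\big).
\end{equation}

We call \emph{weight} a continuous function $\zeta\colon\R^d\to[1,\infty)$ with $\zeta(x)\to\infty$ as $|x|\to\infty$. Given a weight $\zeta$ and $M\in(0,\infty)$, we define
\begin{equation}\label{eq:K}
\cN_\zeta(\gamma)\coloneqq\int_0^T\big[|\gamma'|^2+\zeta(x_\gamma)\,r_\gamma^2\big]\diff t,\qquad\cK_{\zeta,M}\coloneqq\{\gamma\in\ACT:\cN_\zeta(\gamma)\le M\}.
\end{equation}
The first part of the next lemma is a variant of~\cite[Lemma~2.3]{AS}. We prove it by a standard argument of Aubin--Lions type (cf.~\cite{RS}).

\begin{lemma}[Compactness and semicontinuity]\label{le:compact}
Let $\cK=\cK_{\zeta,M}$ be as in~\eqref{eq:K}. Then:
\begin{enumerate}
\item $\cK$ is a compact subset of $\CT$;
\item $\cF_c$ is lower semicontinuous on $\cK$ for every $c\in\cC_c(Q;\R^{d+1})$.
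\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $\Psi([x,r])\coloneqq\zeta(x)r^2$ is continuous away from $\mathfrak o$ and minimal at $\mathfrak o$, hence lower semicontinuous. Its sublevels are compact. Indeed, if $\Psi([x_n,r_n])$ is bounded, then so is $r_n$, and along a subsequence either $(x_n,r_n)$ converges, or $|x_n|\to\infty$ and therefore $r_n\to0$.

Every $\gamma\in\cK$ satisfies $\mathsf d_{\mathfrak C}(\gamma_s,\gamma_t)\le\sqrt{M|t-s|}$. Moreover, each subinterval of $[0,T]$ of length $\delta\in(0,T]$ contains a time $s$ with $\Psi(\gamma_s)\le M/\delta$. Hence the set $\{\gamma_t:\gamma\in\cK,\ t\in[0,T]\}$ lies within distance $\sqrt{M\delta}$ of the compact set $\{\Psi\le M/\delta\}$. As $\delta$ is arbitrary, it is totally bounded. Since $\cone$ is complete, $\cK$ is relatively compact by the Arzel\`a--Ascoli theorem.

To see that $\cK$ is closed, let $\gamma^n\in\cK$ converge to $\gamma$. Along a subsequence, $|(\gamma^n)'|$ converges weakly in $L^2(0,T)$ to some $g$, and then $\mathsf d_{\mathfrak C}(\gamma_s,\gamma_t)\le\int_s^tg$ for $s\le t$. So $\gamma\in\ACT$ and $|\gamma'|\le g$. The weak lower semicontinuity of the norm and Fatou's lemma give $\cN_\zeta(\gamma)\le M$.

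(2) Let $\gamma^n=[x_n,r_n]\to\gamma=[x,r]$ in $\cK$, and let $J\subset O_\gamma$ be a finite union of compact intervals. By~\eqref{eq:dist}, $r_n\to r$ uniformly. For large $n$, the radii $r_n$ are thus bounded below on $J$ by a fixed positive constant. It follows from~\eqref{eq:dist} that $x_n\to x$ uniformly on $J$, and from Lemma~\ref{le:ac} that $(x_n',r_n')$ is bounded in $L^2(J)$. Consequently $(x_n',r_n')\rightharpoonup(x',r')$, and
\[
(r_nx_n',\,r_n')-r_n\,c_t(x_n)\ \rightharpoonup\ (rx',\,r')-r\,c_t(x)\qquad\text{weakly in }L^2(J;\R^{d+1}).
\]
Therefore $\int_J|(rx',r')-r\,c_t(x)|^2\diff t\le\liminf_n\cF_c(\gamma^n)$. We conclude by letting $J$ increase to $O_\gamma$.
\end{proof}

\section{The regularization with bounded velocity}\label{s:reg}

This section contains the key step, namely the approximation of an arbitrary solution by smooth positive solutions with bounded velocity. The bound is allowed to depend on $\eps$, as it only serves to rule out explosion.

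\begin{proposition}[Regularization]\label{prop:reg}
Let $(v,w,\mu)$ be as in Theorem~\ref{thm:main}, and set $b\coloneqq(v,\frac12w)$ and $\diff\Theta\coloneqq\diff\mu_t\diff t$. For $\eps\in(0,1]$ there are smooth functions $\mu^\eps>0$, $v^\eps$ and $w^\eps$ on $\R\times\R^d$ such that, with $b^\eps\coloneqq(v^\eps,\frac12w^\eps)$:
\begin{enumerate}
\item $\partial_t\mu^\eps+\Div(v^\eps\mu^\eps)=w^\eps\mu^\eps$, and $v^\eps$ is bounded;
\item $\int\varphi\,\mu_t^\eps\diff x\to\int\varphi\diff\mu_t$ as $\eps\downarrow0$, for every $t\in[0,T]$ and $\varphi\in\cC_c(\R^d)$;
\item for every $c\in\cC_c(Q;\R^{d+1})$,
\[
\limsup_{\eps\downarrow0}\int_Q|b^\eps-c|^2\mu^\eps\diff x\diff t\le\int_Q|b-c|^2\diff\Theta;
\]
\item there is a weight $\zeta$ such that
\[
M\coloneqq\sup_{\eps\in(0,1]}\int_Q\big[|b^\eps|^2+\zeta\big]\mu^\eps\diff x\diff t<\infty.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
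We put $\mu_t\coloneqq\mu_0$ for $t<0$, $\mu_t\coloneqq\mu_T$ for $t>T$, and $(v_t,w_t)\coloneqq0$ for $t\notin[0,T]$, and we extend $\Theta$ to $\R\times\R^d$ accordingly. The masses $\mu_t(\R^d)$ are bounded by narrow continuity, so~\eqref{eq:energy} gives $b\in L^1(\Theta)\cap L^2(\Theta)$. The equation now holds in $\mathcal D'(\R\times\R^d)$. Indeed, for $\varphi\in\cC_c^\infty(\R\times\R^d)$, the function $f(t)\coloneqq\int\varphi_t\diff\mu_t$ is continuous and compactly supported. On each of the intervals $(-\infty,0)$, $(0,T)$ and $(T,\infty)$, its distributional derivative is the integrable function
\[
g(t)\coloneqq\int_{\R^d}\big[\partial_t\varphi_t+v_t\cdot\nabla\varphi_t+w_t\varphi_t\big]\diff\mu_t.
\]
Hence $f$ is absolutely continuous on $\R$, and $\int_\R g\diff t=0$.

Let $\tau_\eps\in\cC_c^\infty(\R)$ and $\varrho_\eps\in\cC_c^\infty(\R^d)$ be even non-negative mollifiers supported in the balls of radius $\eps$, and let $\kappa_\eps(t,x)\coloneqq\tau_\eps(t)\varrho_\eps(x)$. We define
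\begin{gather*}
\sigma\coloneqq e^{-|x|^2}\Leb^d+\int_0^T|v_t|\mu_t\diff t\ \in\Mp(\R^d),\qquad\sigma^\eps\coloneqq\sigma*\varrho_\eps>0,\\
\mu_t^\eps(x)\coloneqq(\Theta*\kappa_\eps)(t,x)+\eps\,\sigma^\eps(x),\qquad v^\eps\coloneqq\frac{(v\Theta)*\kappa_\eps}{\mu^\eps},\qquad w^\eps\coloneqq\frac{(w\Theta)*\kappa_\eps}{\mu^\eps}.
\end{gather*}
The functions $\mu^\eps$, $v^\eps$ and $w^\eps$ are smooth, and $\mu^\eps>0$.

\step{Proof of \textup{(1)}}
The equation follows by convolution, because $\sigma^\eps$ does not depend on time. By the choice of $\sigma$,
\[
\big|(v\Theta)*\kappa_\eps\big|(t,x)\le\|\tau_\eps\|_\infty\int_0^T\int_{\R^d}\varrho_\eps(x-y)|v_s(y)|\diff\mu_s(y)\diff s\le\|\tau_\eps\|_\infty\,\sigma^\eps(x).
\]
Since $\mu^\eps\ge\eps\sigma^\eps$, we get $|v^\eps|\le\|\tau_\eps\|_\infty/\eps$.

\step{Proof of \textup{(2)}}
We have
\[
\int_{\R^d}\varphi\,\mu_t^\eps\diff x=\int_\R\tau_\eps(t-s)\int_{\R^d}\varphi*\varrho_\eps\diff\mu_s\diff s+\eps\int_{\R^d}\varphi*\varrho_\eps\diff\sigma.
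\]
This tends to $\int\varphi\diff\mu_t$, because $\varphi*\varrho_\eps\to\varphi$ uniformly, the masses are bounded, and $s\mapsto\int\varphi\diff\mu_s$ is continuous on $\R$.

\step{Proof of \textup{(3)}}
Fix $z=(t,x)$. The vector $b^\eps(z)$ is the average of the values $b(z')$, counted with mass $\kappa_\eps(z-z')\diff\Theta(z')$, and of the value $0$, counted with mass $\eps\sigma^\eps(x)$. The total mass is $\mu^\eps(z)$. By Jensen's inequality,
\[
|b^\eps(z)-c(z)|^2\mu^\eps(z)\le\int|b(z')-c(z)|^2\kappa_\eps(z-z')\diff\Theta(z')+\eps\,|c(z)|^2\sigma^\eps(x).
\]
Integrating in $z$ and substituting $z=z'+\xi$, we obtain
\begin{equation}\label{eq:jensen}
\int_Q|b^\eps-c|^2\mu^\eps\diff x\diff t\le\int_{\R\times\R^d}\kappa_\eps(\xi)\,\|b-c(\cdot+\xi)\|_{L^2(\Theta)}^2\diff\xi+\eps\,T\|c\|_\infty^2\,\sigma(\R^d).
\end{equation}
As $c$ is continuous with compact support, $c(\cdot+\xi)\to c$ in $L^2(\Theta)$ when $\xi\to0$. The right-hand side thus tends to $\|b-c\|^2_{L^2(\Theta)}=\int_Q|b-c|^2\diff\Theta$.

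\step{Proof of \textup{(4)}}
Taking $c=0$ in~\eqref{eq:jensen} gives $\int_Q|b^\eps|^2\mu^\eps\diff x\diff t\le\|b\|^2_{L^2(\Theta)}$. Next, the finite measure $\lambda\coloneqq\int_{-1}^{T+1}\mu_s\diff s+T\sigma$ satisfies $\int_0^T\mu_t^\eps\diff t\le\lambda*\varrho_\eps$ for all $\eps\in(0,1]$. We choose $R_j\uparrow\infty$ with $\lambda(\{|x|>R_j-1\})\le2^{-j}$ and define the weight
\[
\zeta(x)\coloneqq1+\sum_{j\ge1}\min\big\{1,(|x|-R_j)^+\big\}.
\]
The convolution of the $j$-th summand with $\varrho_\eps$ is at most $1$ and vanishes on $\{|x|\le R_j-1\}$. Hence $\int_Q\zeta\mu^\eps\diff x\diff t\le\int\zeta*\varrho_\eps\diff\lambda\le\lambda(\R^d)+1$.
\end{proof}

\section{The superposition principle for smooth solutions}\label{s:smooth}

For the solutions constructed in Section~\ref{s:reg}, a representing measure can be written down explicitly.

\begin{proposition}[Superposition for smooth solutions]\label{prop:smooth}
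Let $\mu>0$, $v$ and $w$ be smooth functions on $\R\times\R^d$ with $\partial_t\mu+\Div(v\mu)=w\mu$ and $v$ bounded. Set $b\coloneqq(v,\frac12w)$, and assume that
\[
m\coloneqq\int_Q\big[|b|^2+\zeta\big]\mu\diff x\diff t\le M<\infty
\]
for a weight $\zeta$. Then there is $\eta\in\cP(\cK_{\zeta,M})$ such that:
\begin{enumerate}
\item $h_t^2(\eta)=\mu_t\Leb^d$ for every $t\in[0,T]$;
\item $\int\cF_c\diff\eta=\int_Q|b-c|^2\mu\diff x\diff t$ for every $c\in\cC_c(Q;\R^{d+1})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $v$ is smooth and bounded, its integral curves exist for all times. The flow $\partial_tX_t=v_t(X_t)$, $X_0=\mathrm{id}$, is therefore a smooth family of diffeomorphisms of $\R^d$. Its Jacobian $J_t\coloneqq\det\nabla X_t>0$ satisfies Liouville's formula $\partial_tJ_t=(\Div v_t)(X_t)J_t$. Thus $k_t(y)\coloneqq\mu_t(X_t(y))J_t(y)>0$ solves
\begin{equation}\label{eq:k}
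\partial_tk_t=\big[\partial_t\mu_t+\Div(v_t\mu_t)\big](X_t)\,J_t=w_t(X_t)\,k_t,
\end{equation}
and the change of variables $x=X_t(y)$ gives
\begin{equation}\label{eq:cov}
\int_{\R^d}f(X_t(y))\,k_t(y)\diff y=\int_{\R^d}f\,\mu_t\diff x\qquad\text{for every Borel }f\ge0.
\end{equation}
For $y\in\R^d$ and $t\in[0,T]$ we define
\[
q(y)\coloneqq\frac1m\int_0^T\big[|b_s|^2+\zeta\big](X_s(y))\,k_s(y)\diff s,\qquad\gamma_t^y\coloneqq\Big[X_t(y),\sqrt{k_t(y)/q(y)}\Big].
\]
The function $q$ is continuous and positive, and $\int q\diff y=1$ by~\eqref{eq:cov} and Tonelli's theorem. The map $y\mapsto\gamma^y$ is continuous from $\R^d$ to $\CT$. By~\eqref{eq:k}, the smooth components of $\gamma^y=[x,r]$ satisfy $(rx',r')=r\,b_t(x)$. Hence, by Lemma~\ref{le:ac}, $\gamma^y\in\ACT$ and
\begin{align*}
\cN_\zeta(\gamma^y)&=\frac1{q(y)}\int_0^T\big[|b_t|^2+\zeta\big](X_t(y))\,k_t(y)\diff t=m\le M,\\
\cF_c(\gamma^y)&=\frac1{q(y)}\int_0^T|b_t-c_t|^2(X_t(y))\,k_t(y)\diff t.
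\end{align*}
Let $\eta$ be the image of $q\Leb^d$ under $y\mapsto\gamma^y$. By the first line, $\eta\in\cP(\cK_{\zeta,M})$. When $f(x_\gamma(t))r_\gamma^2(t)$ or $\cF_c(\gamma)$ is integrated against $\eta$, the factor $q$ cancels, and~\eqref{eq:cov} yields (1) and (2).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}

It remains to let $\eps\downarrow0$. We identify the marginals of the limit in Claim~1, and its curves in Claim~2.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $b$, $\Theta$, $(v^\eps,w^\eps,\mu^\eps)$, $\zeta$ and $M$ be as in Proposition~\ref{prop:reg}, and let $\cK\coloneqq\cK_{\zeta,M}$. Proposition~\ref{prop:smooth} applies to each triple $(v^\eps,w^\eps,\mu^\eps)$ and provides $\eta^\eps\in\cP(\cK)$. Since $\cK$ is a compact metric space by Lemma~\ref{le:compact}(1), there are $\eps_n\downarrow0$ and $\eta\in\cP(\cK)$ such that $\eta^{\eps_n}\to\eta$ narrowly. We regard $\eta$ as a probability measure on $\CT$, concentrated on $\cK\subset\ACT$.

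\step{Claim~1}
We have $h_t^2(\eta)=\mu_t$ for all $t\in[0,T]$. Moreover, for every Borel $f\colon Q\to[0,\infty)$,
\begin{equation}\label{eq:marg}
\int_\cK\int_0^Tf_t(x_\gamma(t))\,r_\gamma^2(t)\diff t\diff\eta(\gamma)=\int_Qf\diff\Theta.
\end{equation}

\step{Proof of Claim~1}
For $\varphi\in\cC_c(\R^d)$, the function $\gamma\mapsto\varphi(x_\gamma(t))r_\gamma^2(t)$ is continuous on the compact set $\cK$. By Propositions~\ref{prop:smooth}(1) and~\ref{prop:reg}(2),
\[
\int_{\R^d}\varphi\diff h_t^2(\eta)=\lim_n\int_{\R^d}\varphi\,\mu_t^{\eps_n}\diff x=\int_{\R^d}\varphi\diff\mu_t.
\]
The measure $h_t^2(\eta)$ is finite, because $r_\gamma(t)$ is bounded on $\cK$. It therefore coincides with $\mu_t$. The integrand in~\eqref{eq:marg} is a Borel function of $(t,\gamma_t)$, hence of $(t,\gamma)$, and~\eqref{eq:marg} follows from Tonelli's theorem.

\step{Claim~2}
We have $\cF_b(\gamma)=0$ for $\eta$-a.e.\ $\gamma$.

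\step{Proof of Claim~2}
For $c\in\cC_c(Q;\R^{d+1})$, consider the Borel function on $\cK$ given by
\[
\cG_c(\gamma)\coloneqq\cF_c(\gamma)+\int_0^T|b_t-c_t|^2(x_\gamma(t))\,r_\gamma^2(t)\diff t.
\]
By~\eqref{eq:defect} and the triangle inequality, $\cF_b\le2\cG_c$ on $\cK$. Lemma~\ref{le:compact}(2), Proposition~\ref{prop:smooth}(2) and Proposition~\ref{prop:reg}(3) give, in this order,
\[
\int_\cK\cF_c\diff\eta\le\liminf_n\int_\cK\cF_c\diff\eta^{\eps_n}=\liminf_n\int_Q|b^{\eps_n}-c|^2\mu^{\eps_n}\diff x\diff t\le\int_Q|b-c|^2\diff\Theta.
\]
Together with~\eqref{eq:marg}, this shows that $\int_\cK\cG_c\diff\eta\le2\int_Q|b-c|^2\diff\Theta$. Since $\Theta$ is a finite Borel measure on the open set $Q$, there are $c^j\in\cC_c(Q;\R^{d+1})$ converging to $b$ in $L^2(Q,\Theta)$. The non-negative Borel function $\inf_j\cG_{c^j}$ then has zero integral. It thus vanishes on a Borel set of full $\eta$-measure, and on this set $\cF_b=0$.

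\step{Conclusion}
Property (1) follows from Claim~2 and~\eqref{eq:equiv}, and property (2) is contained in Claim~1. By Claim~2 and Lemma~\ref{le:ac}, for $\eta$-a.e.\ $\gamma$ we have $|\gamma'|^2=|b_t|^2(x_\gamma)\,r_\gamma^2$ a.e.\ in $[0,T]$. Hence~\eqref{eq:identity} is~\eqref{eq:marg} with $f=|b|^2=|v|^2+\frac14|w|^2$.
\end{proof}

We close with a comment on the role of the exponent $2$.

\begin{remark}[Other exponents]\label{rem:p}
Let $p\in(1,\infty)$ and assume $v,w\in L^p(\Theta)$ instead of~\eqref{eq:energy}. Put $k_\gamma\coloneqq r_\gamma^p$ and $b\coloneqq(v,w/p)$, and replace the exponent $2$ by $p$ in the definitions of $\ACT$, $h_t^2$, $\cF_c$, $\cG_c$, $\Psi$ and $\cN_\zeta$, and in the energy integrals. Lemma~\ref{le:ac} holds with $\mathcal{AC}^p$ and $L^p$, with the same formula for $|\gamma'|$. Only three other things change: the modulus of continuity in Lemma~\ref{le:compact} becomes $M^{1/p}|t-s|^{1-1/p}$, the radius of $\gamma^y$ becomes $(k_t(y)/q(y))^{1/p}$, and in Claim~2 one has $\cF_b\le2^{p-1}\cG_c$. The proof then gives a probability measure $\eta$, concentrated on solutions of~\eqref{eq:ode} in $\mathcal{AC}^p([0,T];\cone)$, such that $h_t^p(\eta)=\mu_t$ for all $t\in[0,T]$ and
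\[
\int\int_0^T|\gamma'|^p(t)\diff t\diff\eta(\gamma)=\int_0^T\int_{\R^d}\big[|v_t|^2+p^{-2}|w_t|^2\big]^{p/2}\diff\mu_t\diff t.
\]
\end{remark}

\end{document}
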